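\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newenvironment{claimproof}{\par\noindent\emph{Proof:} }{\hfill$\lrcorner$\medskip}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{Computing Subset Feedback Vertex Set and Locally Checkable\\ Vertex Subsets on Strongly Chordal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strongly chordal graphs contain the interval graphs, the rooted path graphs, and the leaf powers.
On these three subclasses, bounded mim-width explains the tractability of a large family of problems.
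Strongly chordal graphs can have linear mim-width, and algorithms for them have been found one problem at a time.
Here we prove an algorithmic meta-theorem for the whole class.
Every weighted $(\sigma,\rho)$-problem with finite or cofinite $\sigma$ and $\rho$ is solvable in polynomial time on strongly chordal graphs.
This remains true if the conditions refer to arbitrary distances or to the complement of the solution, and if the solution or its complement must be connected or avoid all cycles through a given set.
The solutions of each size can also be counted in polynomial time.
In particular, we solve weighted \textsc{Subset Feedback Vertex Set} (SFVS) on strongly chordal graphs in $O(n^2m)$ time, a bound previously known for rooted path graphs.
On the negative side, we show that unweighted SFVS is W[1]-hard parameterized by the leafage of a chordal graph, and NP-complete on directed path graphs.
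This answers the three questions on SFVS raised by Papadopoulos and Tzimas.
\end{abstract}

\section{Introduction}
Many problems that are easy on interval graphs become hard on chordal graphs, and one would like to know where the change happens and why.
A good test case is \textsc{Subset Feedback Vertex Set} (SFVS).
Its input is a vertex-weighted graph with a distinguished set $S$ of vertices, and the task is to delete vertices of least total weight so that no remaining cycle meets $S$.
The problem is NP-complete on split graphs~\cite{FHKPV} and polynomial-time solvable on interval graphs~\cite{PT19}.
Papadopoulos and Tzimas~\cite{PT} solved it in time $n^{O(\ell)}$ on chordal graphs of leafage $\ell$ and in time $O(n^2m)$ on rooted path graphs.
They also proved that the weighted problem is W[1]-hard parameterized by $\ell$, and that the unweighted problem is NP-complete on undirected path graphs.
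They left three cases open: strongly chordal graphs, the unweighted problem parameterized by leafage, and directed path graphs.

The positive results above have a common explanation in mim-width.
Given a decomposition of bounded mim-width, one can solve in polynomial time all the locally checkable vertex subset problems, or $(\sigma,\rho)$-problems, of Telle and Proskurowski~\cite{BTV,TP}.
The same holds for their distance versions~\cite{JKST}, for their connected and acyclic versions~\cite{BK}, and for SFVS~\cite{BPT}.
Vatshelle~\cite{Vat} asked whether strongly chordal graphs have bounded mim-width.
Mengel~\cite{Men} showed that their mim-width can be $\Omega(n)$, so none of these algorithms runs in polynomial time on the class.

Several individual problems are nevertheless known to be tractable on strongly chordal graphs.
Farber~\cite{Far84} solved weighted domination and weighted independent domination.
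The cardinality versions of Steiner tree and connected domination~\cite{WFP}, of $k$-tuple domination~\cite{LC}, and of semitotal domination~\cite{TPM} were solved separately.
Bergougnoux, Capelli, and Kant\'e~\cite{BCK} counted minimal dominating sets, using the $\beta$-acyclicity of the hypergraph of closed neighborhoods.
These methods are sensitive to the problem. For instance, Chiarelli et al.~\cite{CHLLM} point out that the approach to $k$-tuple domination does not appear to adapt to $k$-domination or total $k$-domination.

Here we show that all the mim-width results listed above hold on strongly chordal graphs, although the width is unbounded.
We find a set $D$ of minimum weight, and count the sets of each size, subject to any combination of three kinds of requirements.
A requirement may restrict the numbers, truncated at a constant, of vertices of $D$ and of its complement in a ball of any radius.
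It may ask that $D$ or its complement is connected.
It may also ask that $D$ or its complement contains no cycle through a prescribed set.
Besides SFVS, this covers the weighted versions of $k$-domination, total $k$-domination, perfect domination, connected domination, and vertex-weighted Steiner tree.
For SFVS the running time is $O(n^2m)$.
Only the graph is needed as input.
This matters already for leaf powers, where the mim-width approach of~\cite{BPT,JKST} starts from a tree representation, and deciding whether one exists is NP-complete~\cite{DLN}.

Our algorithms use the variable elimination procedure that Brault-Baron, Capelli, and Mengel~\cite{BCM} devised for model counting on $\beta$-acyclic formulas; see also~\cite{CRZ,DD} for optimization on such hypergraphs.
That procedure accepts constraints that are constant outside an explicit list of assignments.
Our contribution is a reduction to this setting, and it has two parts.
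First, all balls, all maximal cliques, and all their intersections can be eliminated along one common ordering.
Second, each of our requirements can be expressed by penalties on such sets that are \emph{affine} outside a short list.
For SFVS, the natural constraint on a clique has exponentially many satisfying assignments and exponentially many violating ones.
However, if we charge a violated clique once for each vertex of $S$ that it keeps, then the penalty is linear on all sets of size at least three.
The linear part is then absorbed by the vertex weights.

We also settle the other two cases left in~\cite{PT}.
It was suggested there that the unweighted problem may behave differently from the weighted one with respect to leafage.
We prove that it is W[1]-hard too, and that the exponent $O(\ell)$ is optimal up to a logarithmic factor under the Exponential Time Hypothesis (ETH).
Finally, we confirm that SFVS is NP-complete on directed path graphs.
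Table~\ref{tab:summary} shows the resulting picture.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\hline
graph class & weighted SFVS & unweighted SFVS\\
\hline
interval & $O(nm)$ \cite{PT19} & $O(nm)$ \cite{PT19}\\
rooted path & $O(n^2m)$ \cite{PT} & $O(n^2m)$ \cite{PT}\\
strongly chordal & $O(n^2m)$, Theorem~\ref{thm:sfvs} & $O(n^2m)$, Theorem~\ref{thm:sfvs}\\
leafage $\ell$ & $n^{O(\ell)}$ and W[1]-hard \cite{PT} & W[1]-hard, Theorem~\ref{thm:leafage}\\
directed path & NP-complete, Theorem~\ref{thm:dipath} & NP-complete, Theorem~\ref{thm:dipath}\\
\hline
\end{tabular}
\caption{SFVS on subclasses of chordal graphs.}\label{tab:summary}
\end{table}

\section{Preliminaries}
Graphs are finite, simple, and undirected.
A graph $G=(V,E)$ has $n$ vertices and $m$ edges.
We write $[p]=\{1,\ldots,p\}$, and $\ind{P}$ is $1$ if the statement $P$ holds and $0$ otherwise.
For $r\ge0$, the \emph{ball} $N^r[v]$ consists of the vertices at distance at most $r$ from $v$.
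The \emph{power} $G^r$ joins two distinct vertices whenever their distance in $G$ is at most $r$.
For $D\subseteq V$, we let $\cc(D)$ be the number of components of $G[D]$, and we call $D$ \emph{connected} if $\cc(D)=1$.
Weights are integers written in binary.

Let $\sigma,\rho\subseteq\{0,1,2,\ldots\}$.
A set $D$ is a \emph{$(\sigma,\rho)$-set} if $|N(v)\cap D|\in\sigma$ for all $v\in D$ and $|N(v)\cap D|\in\rho$ for all $v\notin D$.
The distance-$r$ version uses $N^r[v]\setminus\{v\}$ in place of $N(v)$.

\paragraph*{Tree models and leafage}
A graph is \emph{chordal} if every cycle of length at least four has a chord.
Equivalently, it is the intersection graph of subtrees $T_v$, $v\in V$, of a \emph{host tree} $T$~\cite{Gav}.
One may take $T$ to be a \emph{clique tree}: its nodes are the maximal cliques, and $T_v$ is induced by those that contain $v$.
A chordal graph has at most $n$ maximal cliques, their sizes sum to at most $n+m$, and a clique tree is computable in linear time.
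The \emph{leafage} is the least possible number of leaves of a host tree.
A \emph{directed path graph} is the intersection graph of directed paths in an oriented tree.

\paragraph*{$S$-forests and $S$-triangles}
Let $S\subseteq V$.
A set $D\subseteq V$ is an \emph{$S$-forest} if no cycle of $G[D]$ meets $S$, so SFVS amounts to finding an $S$-forest of maximum weight.
An \emph{$S$-triangle} is a triangle that meets $S$.

\begin{observation}\label{obs:triangle}
In a chordal graph, $D$ is an $S$-forest if and only if $G[D]$ has no $S$-triangle.
Given a tree model, this holds if and only if every node covered by a subtree of $D\cap S$ is covered by at most two subtrees of $D$.
\end{observation}
\begin{proof}
A chord of a cycle through $s$ yields a shorter cycle through $s$.
Hence a shortest cycle through $s$ in $G[D]$ is a triangle.
For the second statement, recall that pairwise intersecting subtrees of a tree have a common node.
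\end{proof}

\paragraph*{Strongly chordal graphs and nest orderings}
A chordal graph is \emph{strongly chordal} if every even cycle of length at least six has a chord whose ends are at odd distance along the cycle.
Let $\mathcal A$ be a family of subsets of $V$, possibly with repetitions.
Its \emph{restriction} to $W\subseteq V$ consists of the sets $A\cap W$ with $A\in\mathcal A$.
A vertex is a \emph{nest point} if the members of $\mathcal A$ containing it form a chain under inclusion.
An ordering $v_1,\ldots,v_n$ of $V$ is a \emph{nest ordering} if each $v_i$ is a nest point of the restriction to $\{v_i,\ldots,v_n\}$.
The families that have a nest ordering are exactly the \emph{totally balanced}, or \emph{$\beta$-acyclic}, hypergraphs~\cite{BrK}.
We need two classical results.

\begin{theorem}[Farber \cite{Far83}]\label{thm:farber}
For a graph $G$ the following are equivalent: $G$ is strongly chordal; its closed neighborhoods have a nest ordering; its maximal cliques have a nest ordering.
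\end{theorem}

\begin{theorem}[Lubiw \cite{Lub}; Dahlhaus and Duchet \cite{DaDu}]\label{thm:powers}
Every power of a strongly chordal graph is strongly chordal.
\end{theorem}

\section{Regions and their elimination}
We first identify the vertex sets on which our constraints will be placed.

\begin{definition}
A \emph{region} of $G$ is a non-empty intersection of one or more sets, each of which is a ball or a maximal clique.
\end{definition}

The balls may have different radii. Single vertices are regions, since they are balls of radius zero.

\begin{observation}\label{obs:closure}
A nest ordering of $\mathcal A$ remains one if we delete members, add singletons, or add intersections of members.
It also induces a nest ordering of every restriction of $\mathcal A$.
\end{observation}
\begin{proof}
Let $W=\{v_i,\ldots,v_n\}$.
If $v_i\in A\cap B$, then $A\cap B\cap W$ is the smaller of $A\cap W$ and $B\cap W$, so it is already in the chain of $v_i$.
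The singleton $\{v_i\}$ is contained in every member of this chain.
Deleting members and taking restrictions preserve chains.
\end{proof}

It follows that if a nest ordering exists, we can find one in polynomial time by repeatedly removing an arbitrary nest point.

\begin{lemma}\label{lem:regions}
The family of all regions of a strongly chordal graph $G$ has a nest ordering.
\end{lemma}
\begin{proof}
We realize all balls and maximal cliques as restrictions of closed neighborhoods in a single strongly chordal graph.
Let $G_1$ be obtained from $G$ by adding, for each maximal clique $K$, a vertex $p_K$ with neighborhood $K$.
The maximal cliques of $G_1$ are the sets $K\cup\{p_K\}$.
Each $p_K$ lies in only one of them.
So the new vertices, followed by a nest ordering of the maximal cliques of $G$, form a nest ordering.
By Theorem~\ref{thm:farber}, $G_1$ is strongly chordal. It has no isolated vertex.

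Attaching a pendant vertex $p$ to a non-isolated vertex $u$ also preserves strong chordality.
Indeed, it only adds the maximal clique $\{u,p\}$, which becomes a singleton when we remove $p$ first.
Thus we obtain a strongly chordal graph $G_2$ by attaching a path $u=u_0,u_1,\ldots,u_n$ to each vertex $u$ of $G_1$.
By Theorems~\ref{thm:farber} and~\ref{thm:powers}, the closed neighborhoods of the power $G_2^{\,n}$ have a nest ordering.

Distances between vertices of $V$ are the same in $G$ and in $G_2$, because the neighborhood of each $p_K$ in $G_1$ is a clique.
For $0\le r\le n$, the closed neighborhood of $u_{n-r}$ in $G_2^{\,n}$ meets $V$ in the vertices at distance at most $r$ from $u$.
For $u\in V$ this set is the ball $N^r[u]$ of $G$.
For $u=p_K$ and $r=1$ it is $K$.
The lemma now follows from Observation~\ref{obs:closure}.
\end{proof}

A \emph{listed function} with \emph{scope} $A$ is a function $g\colon 2^A\to\mathbb Z$ given by the list of all pairs $(X,g(X))$ with $g(X)\ne0$.
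The next lemma is the minimization form of the elimination procedure of~\cite{BCM}.
We include its proof, since Section~\ref{sec:sfvs} relies on the details.

\begin{lemma}\label{lem:eliminate}
Let $g_1,\ldots,g_t$ be listed functions whose scopes $A_1,\ldots,A_t\subseteq V$ have a nest ordering.
Then a set $D\subseteq V$ minimizing $\Psi(D)=\sum_j g_j(D\cap A_j)$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
Let $x$ be a nest point, and number the functions so that the scopes containing $x$ are $A_1\subseteq\cdots\subseteq A_p$.
For $X\subseteq V\setminus\{x\}$, $B\in\{\emptyset,\{x\}\}$, and $0\le i\le p$, define
\[
P_i^B(X)=\sum_{j=1}^{i} g_j\bigl((X\cup B)\cap A_j\bigr)
\qquad\text{and}\qquad
F_i(X)=\min\bigl\{P_i^{\emptyset}(X),\,P_i^{\{x\}}(X)\bigr\}.
\]
Since the scopes are nested, both $F_i(X)$ and $F_{i-1}(X)$ depend only on $X\cap A_i$.
For $i\in[p]$, we may therefore replace $g_i$ by the function $g_i'=F_i-F_{i-1}$ with scope $A_i\setminus\{x\}$.
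The new functions sum to $F_p$, as $F_0=0$.
Hence the new objective is
\[
\Psi'(X)=\min\{\Psi(X),\Psi(X\cup\{x\})\}.
\]
The new scopes have a nest ordering by Observation~\ref{obs:closure}.
We find a minimizer $X$ of $\Psi'$ recursively, and return the better of $X$ and $X\cup\{x\}$.
The recursion stops when no vertex is left.

It remains to bound the sizes of the instances.
For $X\subseteq A_i\setminus\{x\}$ we have
\begin{equation}\label{eq:prefix}
P_i^B(X)=P_{i-1}^B(X\cap A_{i-1})+g_i(X\cup B),
\end{equation}
where $A_0=\emptyset$.
If we add $c_0$ and $c_1$ to two numbers, their minimum changes by an amount between $c_0$ and $c_1$.
So $g_i'(X)$ is an integer between $g_i(X)$ and $g_i(X\cup\{x\})$.
Thus the largest absolute value does not increase.
Moreover, $g_i'(X)\neq0$ only if $X=Y\setminus\{x\}$ for a set $Y$ in the list of $g_i$, so the lists do not grow.
We evaluate $g_i'$ only on these sets, and each of the $n$ steps takes polynomial time.
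\end{proof}

For counting we use the main result of~\cite{BCM}, stated here for the Boolean domain.

\begin{theorem}[Brault-Baron, Capelli, and Mengel \cite{BCM}]\label{thm:bcm}
Let $A_1,\ldots,A_t\subseteq V$ have a nest ordering.
Let each $c_j\colon2^{A_j}\to\mathbb Q_{\ge0}$ be given by a default value and a list of the arguments at which it differs from the default, with their values.
Then $\sum_{D\subseteq V}\prod_j c_j(D\cap A_j)$ can be computed in polynomial time.
\end{theorem}

\section{Vertex subset problems on strongly chordal graphs}
We now describe the objective functions that we can handle.

\begin{definition}
A function $f\colon2^A\to\mathbb Z$ is \emph{$d$-affine} if there are integers $a_0$ and $a_v$, $v\in A$, such that
\[
f(X)=a_0+\sum_{v\in X}a_v\qquad\text{whenever } |X|>d \text{ and } |A\setminus X|>d .
\]
It is described by these coefficients and by its values on the $O(n^d)$ remaining sets.
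A \emph{$d$-local sum} on $G$ is a function $\Phi(D)=\sum_j f_j(D\cap A_j)$, where each $A_j$ is a region and each $f_j$ is $d$-affine.
\end{definition}

A $d$-local sum is $d'$-local for every $d'\ge d$.
The $d$-local sums include all vertex weight functions and all constants, and they are closed under integer linear combinations.
They are also closed under replacing $D$ by $V\setminus D$.

\begin{theorem}\label{thm:sums}
Fix integers $d\ge0$ and $c\ge1$, and let $G$ be a strongly chordal graph.
\begin{enumerate}
\item[(i)] Given a $d$-local sum $\Phi$, a set minimizing $\Phi$ can be computed in polynomial time.
\item[(ii)] Let $\Phi_1,\ldots,\Phi_c$ be $d$-local sums whose coefficients and values are given in unary.
Then the number of sets $D$ that attain each value of $(\Phi_1(D),\ldots,\Phi_c(D))$ can be computed in polynomial time.
\end{enumerate}
\end{theorem}
\begin{proof}
Subtracting its affine part from a $d$-affine function leaves a function with the same scope and $O(n^d)$ non-zero values.
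The affine part is a constant plus functions whose scopes are singletons.
So in polynomial time we can write any $d$-local sum as a constant plus a sum of listed functions whose scopes are regions.
Statement (i) follows from Lemmas~\ref{lem:regions} and~\ref{lem:eliminate}.

For (ii), write every $\Phi_i$ in this way.
There is a polynomially bounded integer $L$ such that $|\Phi_i(D)|\le L$ for all $i$ and $D$.
The numbers that we seek are the coefficients of the polynomial
\[
Z(z_1,\ldots,z_c)=\sum_{D\subseteq V}\ \prod_{i=1}^{c} z_i^{\,\Phi_i(D)+L},
\]
which has degree at most $2L$ in each variable.
Fix a point $(z_1,\ldots,z_c)\in[2L+1]^c$.
Each listed function $g$ of $\Phi_i$ contributes the factor $z_i^{\,g}$, which has default value $1$ and positive rational values of polynomial bit length.
The constants contribute a factor that does not depend on $D$.
By Lemma~\ref{lem:regions} and Theorem~\ref{thm:bcm}, we can evaluate $Z$ at this point in polynomial time.
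Interpolating from all $(2L+1)^c$ points gives the coefficients.
\end{proof}

The next two lemmas show that local sums also capture two properties that are not local in general graphs.

\begin{lemma}\label{lem:forest}
Let $G$ be chordal and let $S\subseteq V$. Define
\[
\pi_S(D)=\sum_{K}|D\cap K\cap S|\cdot\ind{|D\cap K|\ge3},
\]
where $K$ ranges over the maximal cliques.
Then $\pi_S$ is a non-negative $2$-local sum, and $\pi_S(D)=0$ if and only if $D$ is an $S$-forest.
\end{lemma}
\begin{proof}
The term of $K$ agrees with the affine function $X\mapsto|X\cap S|$ on all $X\subseteq K$ with $|X|>2$.
It is positive exactly when $D\cap K$ contains an $S$-triangle.
Every triangle lies in a maximal clique, so Observation~\ref{obs:triangle} completes the proof.
\end{proof}

\begin{lemma}\label{lem:cc}
On a chordal graph, $\cc$ is a $0$-local sum.
\end{lemma}
\begin{proof}
Let $T$ be a clique tree and let $T_D$ be the union of the subtrees $T_v$ with $v\in D$.
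The components of the forest $T_D$ correspond to the components of $G[D]$.
A node $K$ belongs to $T_D$ if and only if $D$ meets $K$, and an edge $KK'$ belongs to $T_D$ if and only if $D$ meets $K\cap K'$.
Subtracting the number of edges of $T_D$ from its number of nodes gives
\[
\cc(D)=\sum_{K\in V(T)}\ind{D\cap K\ne\emptyset}-\sum_{KK'\in E(T)}\ind{D\cap K\cap K'\ne\emptyset}.
\]
Terms with $K\cap K'=\emptyset$ vanish.
Every other term has a region as its scope and is constant on the non-empty subsets of that region.
\end{proof}

\begin{definition}
A \emph{$d$-specification} on $G$ is a list of requirements on a set $D\subseteq V$, each of one of the following types.
\begin{description}
\item[(R1)] For a given vertex $v$, radius $r\ge0$, and set $Q\subseteq\{0,1\}\times\{0,\ldots,d\}^2$,
\[
\bigl(\ind{v\in D},\ \min\{d,|B\cap D|\},\ \min\{d,|B\setminus D|\}\bigr)\in Q,
\qquad\text{where } B=N^r[v]\setminus\{v\}.
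\]
\item[(R2)] For a given $S\subseteq V$, a specified one of the sets $D$ and $V\setminus D$ is an $S$-forest.
\item[(R3)] A specified one of the sets $D$ and $V\setminus D$ is connected.
\end{description}
\end{definition}

The list is part of the input, and $v$, $r$, $Q$, and $S$ may change from one requirement to the next.
We can now prove our main result.

\begin{theorem}\label{thm:main}
For every fixed $d$ there is a polynomial-time algorithm for the following task.
Given a strongly chordal graph, vertex weights $w$ of arbitrary sign, and a $d$-specification, find a set of minimum weight that satisfies the specification, or report that there is none.
The number of satisfying sets of each cardinality can also be computed in polynomial time.
\end{theorem}
\begin{proof}
Consider a requirement of type (R1), and let $A=N^r[v]$.
For $X\subseteq A$, let $f(X)=1$ if the requirement fails when $D\cap A=X$, and let $f(X)=0$ otherwise.
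If $|X|>d$ and $|A\setminus X|>d$, then both truncated counts equal $d$.
On such sets $f$ depends only on $\ind{v\in X}$, and every function of one bit is affine.
Hence $f$ is $d$-affine.

Let $\Pi(D)$ be the sum of these functions, together with $\pi_S(D)$ or $\pi_S(V\setminus D)$ for each requirement of type (R2).
By Lemma~\ref{lem:forest}, $\Pi$ is a non-negative $\max\{d,2\}$-local sum.
It vanishes exactly when all requirements of types (R1) and (R2) hold.
By Lemma~\ref{lem:cc}, we may apply Theorem~\ref{thm:sums}(ii) to the four functions $|D|$, $\Pi(D)$, $\cc(D)$, and $\cc(V\setminus D)$.
This proves the counting statement.

For optimization, suppose that $D$ must be connected.
We try every vertex $u$, and add to $\Pi$ the local sum
\[
\cc(D)-1+2\cdot\ind{u\notin D}.
\]
This is non-negative, also for $D=\emptyset$, and it vanishes exactly when $D$ is connected and contains $u$.
We treat connectivity of $V\setminus D$ in the same way, so there are at most $n^2$ trials.
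Let $M=1+\sum_v|w(v)|$.
In each trial we minimize $w(D)+M\,\Pi(D)$ by Theorem~\ref{thm:sums}(i).
The weights of any two sets differ by less than $M$.
So if $\Pi$ has a zero, the minimizer is a zero of $\Pi$ of minimum weight.
We return the lightest zero found in any trial, if there is one.
\end{proof}

\begin{corollary}\label{cor:sigmarho}
Let each of $\sigma$ and $\rho$ be a fixed finite or cofinite set.
On strongly chordal graphs, one can find a $(\sigma,\rho)$-set of minimum or maximum weight, and count the $(\sigma,\rho)$-sets of each size, in polynomial time.
The same holds for the distance-$r$ version with $r$ in the input, and when the set or its complement must in addition be connected, acyclic, or both.
\end{corollary}
\begin{proof}
Choose $d$ so that membership in $\sigma$ and in $\rho$ is constant on the integers that are at least $d$.
Then the condition at each vertex is of type (R1).
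Acyclicity is (R2) with $S=V$, and connectivity is (R3).
To maximize, negate the weights.
\end{proof}

Theorem~\ref{thm:main} also covers problems outside this family.
With $r=0$ we can force terminals into a connected set, which gives vertex-weighted Steiner tree.
Combining the radii $1$ and $2$ gives weighted semitotal domination.
Counting on both sides of the partition gives weighted restrained domination.

\section{SFVS on strongly chordal graphs}\label{sec:sfvs}
A single requirement of type (R2) shows that SFVS is polynomial-time solvable on strongly chordal graphs.
In this case the elimination is fast, because all listed sets have at most two elements.

\begin{theorem}\label{thm:sfvs}
Weighted \textsc{Subset Feedback Vertex Set} can be solved on strongly chordal graphs in $O(n^2m)$ time, where arithmetic operations have unit cost.
\end{theorem}
\begin{proof}
We discard isolated vertices, so that $n=O(m)$.
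Let $M=1+\sum_v|w(v)|$, and let $\kappa(v)$ be the number of maximal cliques containing $v$.
By Lemma~\ref{lem:forest}, the $S$-forests of maximum weight are the minimizers of
\[
-w(D)+M\pi_S(D)=\sum_{v\in D}\bigl(M\kappa(v)\ind{v\in S}-w(v)\bigr)-M\sum_K|D\cap K\cap S|\cdot\ind{|D\cap K|\le2}.
\]
The right-hand side has one function for each vertex and one for each maximal clique.
Each of them vanishes on all sets with more than two elements.
By the proof of Lemma~\ref{lem:eliminate}, this remains true throughout the elimination.
So we store each function in an array indexed by the subsets of its scope of size at most two.

To test whether $x$ is a nest point, we bucket sort the current scopes containing $x$ by size and check consecutive inclusions.
This takes $O(n+\sum_{K\ni x}|K|)$ time.
Testing all vertices takes $O(n^2+\sum_K|K|^2)=O(nm)$ time, which is $O(n^2m)$ over all $n$ steps.

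To eliminate $x$, we compute $P_i^B(X)$ for $i=1,\ldots,p$ and all $X\subseteq A_i\setminus\{x\}$ with $|X|\le2$.
By~\eqref{eq:prefix}, each value takes constant time.
So does $g_i'(X)=F_i(X)-F_{i-1}(X\cap A_{i-1})$.
Thus the step takes $O(\sum_i|A_i|^2)$ time.
The function of a clique $K$ takes part in $|K|$ steps, and the total is $O(n+\sum_K|K|^3)=O(n^2m)$.

We keep the arrays of every step.
To recover the solution, we go through the vertices in reverse order and compare $P_p^{\emptyset}(X)$ with $P_p^{\{x\}}(X)$, where $X$ is the set chosen so far.
This takes $O(n+\sum_K|K|^2)$ time in total.
\end{proof}

By Observation~\ref{obs:triangle}, a set meets all odd cycles through $S$ in a chordal graph if and only if it meets all cycles through $S$.
So Theorem~\ref{thm:sfvs}, and the two hardness results below, hold for \textsc{Subset Odd Cycle Transversal} as well.

\section{Unweighted SFVS on graphs with bounded leafage}
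We reduce from \textsc{Partitioned Subgraph Isomorphism}.
Its input is a graph $H$ with a vertex partition $V_1,\ldots,V_k$, and a graph $J$ on $[k]$ without isolated vertices.
The task is to choose one vertex from each $V_i$ so that the choices for $i$ and $j$ are adjacent whenever $ij\in E(J)$.
For complete $J$ this is \textsc{Multicolored Clique}, which is W[1]-hard parameterized by $k$~\cite{FHRV}.
Marx~\cite{Marx} proved that, unless ETH fails, the problem cannot be solved in time $f(J)\,|V(H)|^{o(q/\log q)}$ for any computable $f$, where $q=|E(J)|$.

As in the weighted reduction of~\cite{PT}, we encode an index $a$ by two depths $a$ and $p-a$ in the host tree.
There, heavy vertices pay for reaching these depths.
We cannot simulate them by twins, since the construction lets only one vertex of each group survive.
Instead we make every depth free of charge, and bound it from above by a separate gadget.

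Both of our reductions use the following operation on a tree model.
Let $F$ be a non-empty set of vertices whose subtrees share a node $z$.
To \emph{guard $F$ at $z$}, we attach to $z$ a path of $|F|$ new nodes and extend all subtrees of $F$ over this path.
For each new node we add a vertex of $S$, called a \emph{guard}, whose subtree is that node.

\begin{observation}\label{obs:guard}
An $S$-forest that contains two vertices of $F$ contains no guard of $F$.
Hence it contains at most $|F|+1$ vertices among $F$ and its guards, and in case of equality it contains exactly one vertex of $F$.
\end{observation}
\begin{proof}
Two vertices of $F$ and a guard form an $S$-triangle, and there are $|F|$ guards.
\end{proof}

\begin{theorem}\label{thm:leafage}
Unweighted \textsc{Subset Feedback Vertex Set} on chordal graphs is W[1]-hard parameterized by the leafage $\ell$.
Unless ETH fails, it cannot be solved in time $f(\ell)\,n^{o(\ell/\log\ell)}$ for any computable $f$.
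\end{theorem}
\begin{proof}
Consider an instance as above.
By adding isolated vertices, we may assume that $V_i=\{v_i^a:a\in[p-1]\}$ for all $i$.
We may also assume that $H$ has an edge between $V_i$ and $V_j$ for each $ij\in E(J)$.
For $a\in[p-1]$ we write $a^+=a$ and $a^-=p-a$.

We start the host tree with a node $r$.
For every $i\in[k]$ and $\varepsilon\in\{+,-\}$ we add a gadget $(i,\varepsilon)$, and we omit this index from the names of its nodes and vertices.
The gadget consists of the following path, in which all nodes other than $r$ are new:
\[
x_p,\ldots,x_1,\ r,\ y_1,\ldots,y_p,\ z,\ y'_p,\ldots,y'_1,\ x'_1,\ldots,x'_p .
\]
The graph $G$ has the following vertices, described by their subtrees.
\begin{itemize}
\item In each gadget and for each $t\in[p]$, there is a \emph{triple} $s_t,q_t,b_t$.
The subtrees of $s_t$ and $q_t$ are the node $x_t$, and $b_t$ is the path from $x_t$ to $y_t$.
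There is a second triple $s'_t,q'_t,b'_t$, defined in the same way from $x'_t$ and $y'_t$.
\item In each gadget and for each $h\in[p-1]$, the vertex $u_h$ is the path from $y_{h+1}$ to $y'_{p-h+1}$.
These vertices form the family $U_{i,\varepsilon}$.
\item For $i\in[k]$ and $a\in[p-1]$, the vertex $c_i^a$ is the minimal subtree that contains the node $x'_{p-a^\varepsilon}$ of gadget $(i,\varepsilon)$ for both signs $\varepsilon$.
It contains $r$ and the nodes $y_t,z,y'_t$ of both gadgets, and it contains no node $x_t$.
For fixed $i$ these vertices form the family $C_i$.
\item For $ij\in E(J)$ and each edge $v_i^av_j^b$ of $H$, the vertex $e_{ij}^{ab}$ is the minimal subtree that contains, for both signs $\varepsilon$, the node $x_{a^\varepsilon}$ of gadget $(i,\varepsilon)$ and the node $x_{b^\varepsilon}$ of gadget $(j,\varepsilon)$.
For fixed $ij$ these vertices form the family $E_{ij}$.
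\end{itemize}
We guard each $U_{i,\varepsilon}$ at the node $z$ of its gadget, and each $C_i$ and each $E_{ij}$ at $r$.
The set $S$ consists of the guards and all vertices $s_t$, $s'_t$, and $u_h$.
The construction takes polynomial time.
The host tree has $7k+|E(J)|\le15|E(J)|$ leaves.

The vertices of $G$ are partitioned into $4kp$ triples and the families together with their guards.
Each triple is an $S$-triangle.
By Observation~\ref{obs:guard}, every $S$-forest has at most
\[
\tau=8kp+\sum_F(|F|+1)
\]
vertices, where $F$ ranges over the families.

\begin{claim}
If the given instance has a solution, then $G$ has an $S$-forest of size $\tau$.
\end{claim}
\begin{claimproof}
Let $v_1^{a_1},\ldots,v_k^{a_k}$ be a solution.
Let $D$ contain all guards, all vertices $c_i^{a_i}$, and all vertices $e_{ij}^{a_ia_j}$ with $ij\in E(J)$.
In gadget $(i,\varepsilon)$, let $h=a_i^\varepsilon$ and add the following vertices to $D$:
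\begin{itemize}
\item the vertex $u_h$ and all vertices $q_t$ and $q'_t$;
\item $b_t$ for $t\le h$, and $s_t$ for $t>h$;
\item $b'_t$ for $t\le p-h$, and $s'_t$ for $t>p-h$.
\end{itemize}
Then $|D|=\tau$.
We check the condition of Observation~\ref{obs:triangle}.
The node of a guard is covered by this guard and by one member of its family.
The chosen vertices of types $b$ and $e$ do not extend beyond $x_h$, so a node $x_t$ with $t>h$ is covered only by $s_t$ and $q_t$.
The chosen vertices of types $b'$ and $c$ do not extend beyond $x'_{p-h}$, so a node $x'_t$ with $t>p-h$ is covered only by $s'_t$ and $q'_t$.
Finally, the chosen vertices of types $b$ and $b'$ do not extend beyond $y_h$ and $y'_{p-h}$, respectively.
So the nodes from $y_{h+1}$ to $y'_{p-h+1}$ are covered only by $u_h$ and $c_i^{a_i}$.
No other node is covered by a vertex of $D\cap S$.
\end{claimproof}

\begin{claim}
If $G$ has an $S$-forest $D$ of size $\tau$, then the given instance has a solution.
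\end{claim}
\begin{claimproof}
The set $D$ contains exactly two vertices of every triple and exactly one member of every family.
Suppose that one of these members covers a node $x_t$.
It forms an $S$-triangle with $s_t$ and $q_t$, so one of those two is missing from $D$, and hence $b_t\in D$.
Likewise, if one of these members covers $x'_t$, then $b'_t\in D$.

Let $c_i^{a_i}$ be the member of $C_i$ in $D$.
Fix $ij\in E(J)$, and let $e_{ij}^{ab}$ be the member of $E_{ij}$ in $D$.
Fix a sign $\varepsilon$, and let $u_h$ be the member of $U_{i,\varepsilon}$ in $D$.
We work in gadget $(i,\varepsilon)$.

For $t=p-a_i^\varepsilon$, the vertex $c_i^{a_i}$ covers $x'_t$, so $b'_t\in D$.
Both $c_i^{a_i}$ and $b'_t$ cover $y'_t$.
Since $u_h\in S$, it cannot cover this node.
Hence $t\le p-h$, that is, $h\le a_i^\varepsilon$.

For $t=a^\varepsilon$, the vertex $e_{ij}^{ab}$ covers $x_t$, so $b_t\in D$.
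Both $c_i^{a_i}$ and $b_t$ cover $y_t$, so $u_h$ does not.
Hence $a^\varepsilon\le h$.

We conclude that $a^\varepsilon\le a_i^\varepsilon$ for both signs.
This says that $a\le a_i$ and $p-a\le p-a_i$, so $a=a_i$.
By symmetry $b=a_j$.
Therefore $v_i^{a_i}v_j^{a_j}\in E(H)$ for all $ij\in E(J)$.
\end{claimproof}

Thus the instance has a solution if and only if $G$ has a subset feedback vertex set of size at most $|V(G)|-\tau$.
Since the leafage of $G$ is at most $15|E(J)|$, both statements follow.
\end{proof}

\section{SFVS on directed path graphs}
Rooted path graphs are strongly chordal, and they are the directed path graphs whose host tree is oriented towards a root.
Allowing an arbitrary orientation already makes the problem hard.

\begin{theorem}\label{thm:dipath}
Unweighted \textsc{Subset Feedback Vertex Set} is NP-complete on directed path graphs.
\end{theorem}
\begin{proof}
Membership in NP is clear.
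We reduce from the NP-complete problem \textsc{Exact Cover by 3-Sets}~\cite{GJ}.
We are given a set $U$ of size $3k$ and a family $\mathcal C$ of $3$-element subsets that covers $U$, and we ask for $k$ pairwise disjoint members of $\mathcal C$.

The host tree has a node $r$ and, for each $C\in\mathcal C$, a directed path $x_C^2\to x_C^1\to r$.
For $t\in\{1,2\}$ we create two vertices $s_C^t\in S$ and $q_C^t\notin S$ whose path is the node $x_C^t$.
For each $u\in C$ we create a vertex $e_{C,u}\notin S$ whose path runs from $x_C^2$ to $r$.
For each $u\in U$ we guard $F_u=\{e_{C,u}:u\in C\in\mathcal C\}$ at $r$, and orient the new path away from $r$.
Every subtree is then a directed path.
There are $3|\mathcal C|$ guards.
We show that an exact cover exists if and only if there is an $S$-forest with at least $7|\mathcal C|+k$ vertices.

Given an exact cover, we keep all guards.
For each $C$ in the cover, we keep its three vertices $e_{C,u}$ together with $q_C^1$ and $q_C^2$.
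For every other $C$, we keep $s_C^1,q_C^1,s_C^2,q_C^2$.
This set has $7|\mathcal C|+k$ vertices, and it is an $S$-forest by Observation~\ref{obs:triangle}.

Conversely, let $D$ be an $S$-forest of at least this size.
If $D$ contains two or more vertices of some $F_u$, then it contains no guard of $F_u$.
We replace $D\cap F_u$ by all $|F_u|$ guards, which are then isolated.
The result is an $S$-forest that is no smaller, so we may assume that $|D\cap F_u|\le1$ for all $u$.

Consider the seven vertices created for a set $C$.
If $D$ contains no vertex $e_{C,u}$, then it contains at most four of them.
Otherwise it contains at most one of $s_C^t,q_C^t$ for each $t$.
In that case it contains at most five of the seven, with equality only if it contains all three vertices $e_{C,u}$.
Since $|D|\ge 3|\mathcal C|+4|\mathcal C|+k$, equality holds for at least $k$ sets $C$.
These sets are pairwise disjoint, because $|D\cap F_u|\le1$ for all $u$.
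\end{proof}

\section{Concluding Remarks}
We have shown that the standard vertex subset problems solvable through mim-width remain tractable on all strongly chordal graphs.
The reason is that their constraints can be written as almost affine penalties on sets that share a nest ordering.

The form of requirement (R1) cannot be relaxed freely.
Suppose that the vertices have two colors, and that we may count only the neighbors of a given color.
Turning one side of a chordal bipartite graph into a clique yields a strongly chordal graph~\cite{Men}.
On this graph, the condition that each vertex is in $D$ or has a neighbor in $D$ on the other side describes domination in the original graph.
Minimizing $|D|$ under this condition is NP-hard~\cite{MB}.
SFVS also involves a color class, namely $S$, but it enters the penalty of Lemma~\ref{lem:forest} only linearly.

Our meta-theorem treats one set and its complement.
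It does not cover partitions into three or more parts, and it would be interesting to classify the locally checkable partitioning problems that are tractable on strongly chordal graphs.
We also leave open whether SFVS on strongly chordal graphs can be solved in $O(nm)$ time, as on interval graphs, and whether the logarithmic factor in Theorem~\ref{thm:leafage} can be removed.

\begin{thebibliography}{99}\small

\bibitem{BCK} B.~Bergougnoux, F.~Capelli, and M.~M. Kant\'e. Counting minimal transversals of $\beta$-acyclic hypergraphs. arXiv:1808.05017, 2018.

\bibitem{BK} B.~Bergougnoux and M.~M. Kant\'e. More applications of the $d$-neighbor equivalence: acyclicity and connectivity constraints. \emph{SIAM J. Discrete Math.}, 35:1881--1926, 2021.

\bibitem{BPT} B.~Bergougnoux, C.~Papadopoulos, and J.~A. Telle. Node multiway cut and subset feedback vertex set on graphs of bounded mim-width. In \emph{Proceedings of WG 2020}, pages 388--400, 2020.

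\bibitem{BCM} J.~Brault-Baron, F.~Capelli, and S.~Mengel. Understanding model counting for $\beta$-acyclic CNF-formulas. In \emph{Proceedings of STACS 2015}. arXiv:1405.6043.

\bibitem{BrK} A.~E. Brouwer and A.~W.~J. Kolen. A super-balanced hypergraph has a nest point. Technical report, Mathematisch Centrum, Amsterdam, 1980.

\bibitem{BTV} B.-M. Bui-Xuan, J.~A. Telle, and M.~Vatshelle. Fast dynamic programming for locally checkable vertex subset and vertex partitioning problems. \emph{Theor. Comput. Sci.}, 511:66--76, 2013.

\bibitem{CRZ} C.~Carbonnel, M.~Romero, and S.~\v{Z}ivn\'y. Point-width and Max-CSPs. arXiv:1904.07388, 2019.

\bibitem{CHLLM} N.~Chiarelli, T.~R. Hartinger, V.~A. Leoni, M.~I. Lopez Pujato, and M.~Milani\v{c}. New algorithms for weighted $k$-domination and total $k$-domination problems in proper interval graphs. arXiv:1803.04327, 2018.

\bibitem{DaDu} E.~Dahlhaus and P.~Duchet. On strongly chordal graphs. \emph{Ars Combin.}, 24B:23--30, 1987.

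\bibitem{DD} A.~Del Pia and S.~Di Gregorio. On the complexity of binary polynomial optimization over acyclic hypergraphs. arXiv:2007.05861, 2020.

\bibitem{DLN} M.~Dupr\'e la Tour, M.~Lafond, and N.~Ndiaye. Recognizing leaf powers and pairwise compatibility graphs is NP-complete. Preprint, 2025.

\bibitem{Far83} M.~Farber. Characterizations of strongly chordal graphs. \emph{Discrete Math.}, 43:173--189, 1983.

\bibitem{Far84} M.~Farber. Domination, independent domination, and duality in strongly chordal graphs. \emph{Discrete Appl. Math.}, 7:115--130, 1984.

\bibitem{FHRV} M.~R. Fellows, D.~Hermelin, F.~A. Rosamond, and S.~Vialette. On the parameterized complexity of multiple-interval graph problems. \emph{Theor. Comput. Sci.}, 410:53--61, 2009.

\bibitem{FHKPV} F.~V. Fomin, P.~Heggernes, D.~Kratsch, C.~Papadopoulos, and Y.~Villanger. Enumerating minimal subset feedback vertex sets. \emph{Algorithmica}, 69:216--231, 2014.

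\bibitem{GJ} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. W.~H. Freeman, 1979.

\bibitem{Gav} F.~Gavril. The intersection graphs of subtrees in trees are exactly the chordal graphs. \emph{J. Combin. Theory Ser. B}, 16:47--56, 1974.

\bibitem{JKST} L.~Jaffke, O.~Kwon, T.~J.~F. Str{\o}mme, and J.~A. Telle. Mim-width III. Graph powers and generalized distance domination problems. \emph{Theor. Comput. Sci.}, 796:216--236, 2019.

\bibitem{LC} C.-S. Liao and G.~J. Chang. $k$-tuple domination in graphs. \emph{Inform. Process. Lett.}, 87:45--50, 2003.

\bibitem{Lub} A.~Lubiw. Doubly lexical orderings of matrices. \emph{SIAM J. Comput.}, 16:854--879, 1987.

\bibitem{Marx} D.~Marx. Can you beat treewidth? \emph{Theory of Computing}, 6:85--112, 2010.

\bibitem{Men} S.~Mengel. Lower bounds on the mim-width of some graph classes. \emph{Discrete Appl. Math.}, 248:28--32, 2018.

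\bibitem{MB} H.~M\"uller and A.~Brandst\"adt. The NP-completeness of Steiner tree and dominating set for chordal bipartite graphs. \emph{Theor. Comput. Sci.}, 53:257--265, 1987.

\bibitem{PT19} C.~Papadopoulos and S.~Tzimas. Polynomial-time algorithms for the subset feedback vertex set problem on interval graphs and permutation graphs. \emph{Discrete Appl. Math.}, 258:204--221, 2019.

\bibitem{PT} C.~Papadopoulos and S.~Tzimas. Computing subset feedback vertex set via leafage. arXiv:2103.03035, 2021.

\bibitem{TP} J.~A. Telle and A.~Proskurowski. Algorithms for vertex partitioning problems on partial $k$-trees. \emph{SIAM J. Discrete Math.}, 10:529--550, 1997.

\bibitem{TPM} V.~Tripathi, A.~Pandey, and A.~Maheshwari. A linear-time algorithm for semitotal domination in strongly chordal graphs. arXiv:2109.02142, 2021.

\bibitem{Vat} M.~Vatshelle. \emph{New Width Parameters of Graphs}. PhD thesis, University of Bergen, 2012.

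\bibitem{WFP} K.~White, M.~Farber, and W.~Pulleyblank. Steiner trees, connected domination and strongly chordal graphs. \emph{Networks}, 15:109--124, 1985.

\end{thebibliography}
\end{document}
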